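\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lm}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\gm{\gamma}
\def\G{\Gamma}
\def\dt{\delta}
\def\lb{\lambda}
\def\al{\alpha}
\def\dv{\operatorname{div}}

\begin{document}
\title[Cyclicity of an arbitrary polycycle]{The Local Hilbert-Arnold problem and a bound for cyclicity of an arbitrary polycycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $H(d)$ be the least upper bound for the number of limit cycles of a planar system
$$
\dot x=P(x,y),\quad \dot y=Q(x,y),\qquad P,Q\ \text{real polynomials of degree}\le d .
$$

{\bf Existential Hilbert 16-th Problem.} {\it Show that every $H(d)$ is finite.}

Arnold suggested a smooth counterpart of this question. Throughout the paper a property is {\it generic} if it holds on a residual set in the $C^\infty$ topology.

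{\bf Hilbert-Arnold Problem.} {\it Show that the number of limit cycles is bounded in a generic family of smooth vector fields on $\mathbb S^2$ with a compact finite-dimensional base.}

Such a bound must depend on the family. The local version of the problem asks for a bound that depends only on the number of parameters.

\begin{Def}
A polycycle is a finite cyclic sequence of singular points (vertices, repetitions allowed) joined by distinct nonsingular orbits (arcs). One singular point is a polycycle with no arcs.
\end{Def}

\begin{Def}
Let $\gm$ be a polycycle of the field $X_{\eps_0}$ in a family $\{X_\eps\}$. Its cyclicity is the supremum of those $N$ for which there are $\eps_\nu\to\eps_0$ and $N$ distinct limit cycles of $X_{\eps_\nu}$, each converging to $\gm$ in the Hausdorff metric. Its total cyclicity is defined in the same way, with the cycles only required to lie in shrinking neighborhoods of $\gm$.
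\end{Def}

The first notion is that of \cite{R}. The second is called cyclicity in \cite{IY}, \cite{K}. We treat both.

\begin{Def}
The bifurcation number $B(k)$ is the least number that bounds the cyclicity of all polycycles in a generic $k$-parameter family.
\end{Def}

{\bf Local Hilbert-Arnold Problem.} {\it (See \cite{K}, \cite{I2}.) Show that every $B(k)$ is finite, and estimate it.}

The values $B(1)=1$ and $B(2)=2$ are known, see the references in \cite{K}. For general $k$ the problem has been solved for {\it elementary} polycycles, those whose vertices all have a nonzero eigenvalue. Ilyashenko and Yakovenko \cite{IY} proved finiteness in this case, and Kaloshin \cite{K} obtained the bound $2^{25k^2}$. Their method rests on integrable normal forms, which are not available at nonelementary points.

In 2026 OpenAI \cite{O} released a solution of the Existential Hilbert Problem, going beyond the individual finiteness theorem of Ilyashenko \cite{I1} and \'Ecalle \cite{E}. Building on it, Gulkanov \cite{G} solved the Hilbert-Arnold Problem. His theorem shows that each polycycle of a generic family has finite cyclicity. As he points out, it gives no bound in terms of the number of parameters. We obtain such a bound, using one statement from each of these two papers.

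{\bf Theorem O} (\cite[Theorem 1.1]{O}). {\it $H(d)<\infty$ for all $d$.}

A closed orbit is {\it neutral} if its multiplier is $1$, and {\it hyperbolic} otherwise. Identify the fields of degree $\le d$ with $\R^{N_d}$, $N_d=(d+1)(d+2)$. Following \cite[Definition 1.4]{G}, let $S_{d,L,b,j}$ be the set of fields $P\in[-j,j]^{N_d}$ having $b$ distinct neutral orbits in $[-j,j]^2$ such that:

$\bullet$ each orbit can be cut into at most $L$ closed arcs, on each of which one of the two components of $P$ does not vanish;

$\bullet$ the $i$-th orbit crosses the line $y=0$ transversally at a point $x_i$, and if $\Delta_i$ is its displacement function on this line, then the $2b$ functions $\Delta_i(x_i)$, $\Delta_i'(x_i)$ of $P$ have independent differentials.

The expected dimension of this set is $N_d-b$. Theorem 7.1 of \cite{G} bounds the number of small cubes needed to cover its closure. We need only the following weak form of that bound; the wording in terms of Hausdorff measure is ours.

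{\bf Theorem G} (\cite[Theorem 7.1]{G}). {\it For every $q$ there is $b$ such that, for all large $d$ and all $L,j$, the closure of $S_{d,L,b,j}$ has zero Hausdorff measure in dimension $N_d-q$.}

Both sources are recent preprints, and we have not checked their proofs. They enter only through the two statements above. What is proved here is that these statements imply the following.

{\bf Main Theorem.} {\it The bifurcation number $B(k)$ is finite for every $k$. More precisely, there are integers $C(k)$ and $d(k)$ such that}
\begin{equation}\label{main}
B(k)\le C(k)\,H(d(k)).
\end{equation}

There is no restriction on the vertices. Since \cite{O} gives no explicit bound for $H(d)$, inequality (\ref{main}) is not a numerical estimate.

\begin{Cor}\label{total}
In a generic $k$-parameter family the total cyclicity of a polycycle with $a$ arcs is at most $(2^a+a)B(k)$. If the polycycle is a Hausdorff limit of closed orbits of the family, then $a$, and hence the total cyclicity, is bounded in terms of $k$ alone.
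\end{Cor}

For other polycycles the dependence on the number of arcs cannot be removed.

\begin{Prop}\label{petals}
For every $N$ there is a nonempty open set of $20$-parameter families whose generic member has a polycycle with one vertex and total cyclicity at least $N$.
\end{Prop}

\subsection{Three stages of the proof}

We replace the field near the polycycle by polynomial data of bounded degree. The number of limit cycles may drop, but only by a bounded factor.

{\it Step 1. Bezout's theorem for multijets.} In section \ref{bezout} we bound the number of solutions of polynomial equations in the jets of a field at several nearby points. The bound is valid in a $C^r$-neighborhood of a generic family. Both the bound and $r$ depend only on $k$ and the size of the system. The method is Kaloshin's \cite{K}, combined with the interpolation device of Grigoriev and Yakovenko \cite{GY}.

{\it Step 2. Deformations with marked orbits.} In sections \ref{deform} and \ref{neutral} we show that a fixed fraction of a nest of limit cycles survives a perturbation, after a correction taken from a finite-dimensional space. The perturbation, divided by the squared length of the field, has to be small in $C^r$, with $r=r(k)$.

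{\it Step 3. Passage to a polynomial field.} A localized Taylor remainder of high order is small in $C^r$. So we can make the field polynomial near the vertices, and then make the Poincar\'e maps along the arcs polynomial. A chain of such passages can be imitated by one polynomial field (sections \ref{chain} and \ref{final}).

Step 2 owes three ideas to \cite{G}: control of a measure by its moments through sign changes of its projections, weights produced by the Malgrange theorem, and the marking of neutral orbits one annulus at a time. In \cite{G} the bounds on sign changes come from o-minimality and the Baire theorem, and the family is shrunk into a singular point whose order depends on the family. The number of derivatives, the degrees and the number of marked orbits are therefore not controlled by $k$. The new points here are this control and Step 3.

\section{Limits of closed orbits in generic families}

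\subsection{Notation}\label{notation}

Every polycycle lies in one of countably many squares $K_0=[-R,R]^2$ in stereographic charts, and the base is covered by countably many closed cubes $\Lambda\subset\R^k$. Fix $K_0$ and $\Lambda$, and put $K_j=[-R-j,R+j]^2$, $K=K_4$. All the conditions below involve only the restriction of the family to $K\times\Lambda$. By using cutoff functions, it suffices to prove that they are generic among smooth families on $\R^2\times\R^k$. We write $\|\cdot\|_r$ for the $C^r$ norm on $K$, and call singular points {\it zeros}.

The multiplicity of a zero is the dimension of its local algebra. If it is at most $\mu$, then the ideal generated by the components of the field contains all germs vanishing to order $\mu$, and nearby fields have at most $\mu$ zeros near this point \cite{AGV}. We use two standard consequences of transversality.

(G1) There is $\mu=\mu(k)$ such that, for an open dense set of families, all zeros in $K\times\Lambda$ have multiplicity at most $\mu$. Indeed, the codimension of the closed set of jets of multiplicity greater than $\mu$ tends to infinity with $\mu$ \cite{T}.

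(G2) Each field of a generic family has at most $k$ degenerate zeros and at most $k$ connections between hyperbolic saddles, compare \cite[\S1.4]{IY}.

A closed orbit in the plane meets a transversal arc at most once, and does not meet a closed transversal. Consequently, if closed orbits of a $C^1$-convergent sequence of fields stay in a compact set without zeros, then a subsequence converges to a closed orbit, and the multipliers converge too.

\subsection{Structure of the limit} Put $n=n(k)=k(8\mu+9)$.

\begin{Lm}\label{limit}
Let $Y_\nu\to X$ in $C^1$, where $X$ has finitely many zeros in $K$. Let closed orbits $\G_\nu\subset K_3$ of $Y_\nu$ converge to a set $\gm$ containing a zero.

a) The set $\gm$ is connected and invariant, and meets each transversal at most once. Each nonsingular orbit in $\gm$ (an arc) tends to a zero in both directions of time.

b) If closed orbits $\G'_\nu$ of $Y_\nu$ also converge to $\gm$ and bound annuli together with $\G_\nu$, then these annuli converge to $\gm$.

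c) If $X$ belongs to a family satisfying {\rm(G1)} and {\rm(G2)}, then $\gm$ has at most $n$ arcs.
\end{Lm}

\begin{proof}
a) The first three properties pass to the limit. The set $\gm$ contains no closed orbit, since such an orbit would be open and closed in $\gm$. If a limit set of a nonclosed orbit in $\gm$ contained a nonsingular point, the orbit would meet a transversal twice. So each limit set is a connected set of zeros.

b) Otherwise, along a subsequence, the annuli eventually contain every compact subset of some component $\Omega$ of $\R^2\setminus\gm$. This component is bounded, so $\partial\Omega$ contains a nonsingular point. One half of a short transversal centered at this point lies in $\Omega$. But the transversal crosses each of $\G_\nu,\G'_\nu$ once, near its center, and meets the annulus only between these crossings. This is a contradiction.

c) At a degenerate zero the lowest homogeneous part of $X$ has degree at most $\mu$. Choose linear coordinates in which both of its components are nonzero. By rescaling and Rolle's theorem, $X$ has at most $\mu$ tangencies with each side of a small square centered at the zero. By a), $\gm$ meets the boundary of the square in at most $8\mu+8$ points. So at most $k(8\mu+8)$ arcs have an end at a degenerate zero.

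A nondegenerate end of an arc is not a hyperbolic sink or source, since such a point is surrounded by small closed transversals. Its eigenvalues are not imaginary, since otherwise the arc would cross a radial transversal repeatedly. So the remaining arcs are saddle connections, and there are at most $k$ of them.
\end{proof}

\section{Bezout's theorem for multijets}\label{bezout}

\begin{Def}
A jet polynomial of complexity $p$ for a field $Y$ is a real polynomial of degree $\le p$ in $p$ points $z_1,\dots,z_p\in\R^2$, a vector $u\in\R^p$, and the derivatives of order $\le p$ of $Y$ at these points. A jet system consists of $3p$ such equations in the unknowns $(z_1,\dots,z_p,u)$.
\end{Def}

The coefficients are arbitrary. Systems with fewer unknowns are included by adding linear equations.

\begin{Thm}\label{bez}
Given $k$ and $p$, there are integers $r,M$ and an open dense set of $k$-parameter families $X$ with the following property. For all $z_0\in K_3$ and $\eps_0\in\Lambda$ there are a disk $U$ centered at $z_0$ and a $C^r$-neighborhood of $X_{\eps_0}$ such that, for every smooth $Y$ in this neighborhood, each jet system of complexity $p$ has at most $M$ nondegenerate solutions with all $z_i\in U$.
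\end{Thm}

The property is open by compactness, so we have to prove density.

\subsection{Limits of conormal bundles}

A {\it cusp} in $\R^j$ is a set
$$
\{a:\ 0<a_i<h_i(a_1,\dots,a_{i-1}),\ i=1,\dots,j\}
$$
with positive continuous semialgebraic $h_i$. A finite intersection of cusps is a cusp. By cell decomposition \cite{BCR}, every semialgebraic set either contains a cusp or is disjoint from one.

For a semialgebraic family of sets $\mathcal C_t$, $t>0$, let $\lim_t\mathcal C_t$ be the fiber at $t=0$ of the closure of its graph. For $a\in(0,\infty)^j$ put $\lim\mathcal C_a=\lim_{a_1}\cdots\lim_{a_j}\mathcal C_a$. This is a closed semialgebraic set. Taking one limit at a time gives two facts.

(L1) An open set that misses $\mathcal C_a$ on a cusp misses $\lim\mathcal C_a$.

(L2) A compact set that misses $\lim\mathcal C_a$ misses $\mathcal C_a$ on a cusp.

For (L2), enlarge the compact set to a semialgebraic one, and note that if it met $\mathcal C_a$ throughout a cusp, it would meet the limit.

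Call a semialgebraic subset of $T^*\R^w$ {\it isotropic} if it lies in the union of the conormal bundles $N^*S$ of finitely many smooth semialgebraic manifolds $S$. The next lemma is a version of the $a_P$-stratification theorem of \cite{K}.

\begin{Lm}\label{iso}
If all $\mathcal C_a$ are isotropic, so is $\lim\mathcal C_a$.
\end{Lm}

\begin{proof}
A semialgebraic set is isotropic if and only if it has a finite partition into semialgebraic manifolds on which the Liouville form vanishes. For the ``if'' part, refine the partition so that each piece projects submersively onto a manifold in $\R^w$.

It suffices to treat one parameter $t$. By Hironaka's theorem \cite{Hi}, \cite{Lo}, the closure of the graph has a stratification, compatible with the graph and with $\{t=0\}$, satisfying Thom's condition for the function $t$. This means that the tangent space of a stratum in $\{t=0\}$ is contained in every limit of tangent spaces to the level sets of $t$ in adjacent strata. The Liouville form vanishes on these level sets. Hence it vanishes on the strata of the limit.
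\end{proof}

\subsection{Reduction to rigid equations}

Consider finitely many nondegenerate solutions of a jet system for $Y$. After rescaling $u$ and the equations, all coordinates of $u$ at these solutions, and all coordinates of the coefficient vector $\lb_0$, lie in $[-1,1]$. Include $Y$ in the family $X'=X+Y-X_{\eps_0}$. Regard the parameter $\eps$ and the coefficients $\lb$ as unknowns, and add the equations $\eps=\eps_0$, $\lb=\lb_0$. We obtain $m$ equations in $m$ unknowns
$$
\xi=(x,v),\qquad x=(z_1,\dots,z_p,\eps),\quad v=(u,\lb).
$$
Their left-hand sides are {\it universal} polynomials, depending only on $k$ and $p$, in $\xi$ and the derivatives of $X'$ at the points $(z_i,\eps)$.

Replace these $m$ functions one after another. At each step the new function is either a coordinate $\xi_i$ not used before, or the square of the Jacobian determinant of the current list. This produces finitely many universal {\it terminal systems}
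\begin{equation}\label{terminal}
F_1=a_1,\ \dots,\ F_j=a_j,\qquad \xi_i=c_i\ \ (i\in J),\qquad j+|J|=m,
\end{equation}
where $F_1,\dots,F_j$ are the squared Jacobians in order of appearance.

\begin{Lm}\label{rolle}
Fix a cusp in $\R^m$ and open intervals $I_i^-<I_i^+$, $i=1,\dots,m$. Suppose the initial system has $N$ nondegenerate solutions with each $\xi_i$ between $I_i^-$ and $I_i^+$. Then some terminal system, with $(a_1,\dots,a_j)$ in the projection of the cusp and $c_i\in I_i^-\cup I_i^+$, has at least $N/(2m+1)^m$ nondegenerate solutions in the box spanned by these intervals.
\end{Lm}

\begin{proof}
Take a box whose faces are given by values in $I_i^\pm$. At each step we count nondegenerate solutions in the relative interior of the face defined by the coordinate equations introduced so far. Drop the equation to be replaced. By Sard's lemma, after a small change of the right-hand sides and of the faces, the other equations define a compact smooth curve in that face, transversal to its boundary. The counted solutions persist, and all the values remain in their open ranges.

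The Jacobian of the current system is nonzero at these solutions and vanishes between any two consecutive ones on the curve. So its square takes every small positive value between them. Choose a regular value, small enough to stay in the cusp. The number of old solutions is then at most the number of new ones plus the number of endpoints of the curve. The endpoints are nondegenerate solutions of at most $2m$ systems with one more coordinate equation.
\end{proof}

\subsection{Proof of Theorem \ref{bez}}

Let $s$ be the highest order of a derivative in the terminal systems. Let $I_X(x)$ be the tensor product Hermite interpolant of $X$ in the $2+k$ variables $(z,\eps)$. Its nodes are the coordinates of $z_1,\dots,z_p$ and $\eps$, each taken $s+1$ times. It belongs to a fixed finite-dimensional space $\mathcal P$ of polynomial families and has the same $s$-jets as $X$ at the points $(z_i,\eps)$. Moreover, $I_{X+Q}=I_X+Q$ for $Q\in\mathcal P$. Divided differences are averages of derivatives. Hence $I_X(x)$ is smooth in $x$, and its $C^1$ norm is locally bounded by the $C^r$ norm of $X$ for some $r=r(k,p)$.

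Put $E=\R^m\times\mathcal P$ and $g_X(x,v,\pi)=\pi-I_X(x)$. The $F_i$ in (\ref{terminal}) become polynomials on $E$. Let $V_a=\{F=a\}\subset E$. For $a$ in a cusp, $a$ is a regular value of $F$, so $V_a$ is a closed submanifold of dimension $\dim\mathcal P+|J|$. The solutions of (\ref{terminal}) are the points of $V_a$ at which
$$
(g_{X'},\xi_J)=(0,c_J).
$$

{\it The generic condition.} By Lemma \ref{iso}, $\mathcal C=\lim N^*V_a$ lies in finitely many bundles $N^*S$. By Sard's lemma, after adding an arbitrarily small $Q\in\mathcal P$ to $X$, zero is a regular value of $g_X$ on each $S$, for each terminal system. We show that such an $X$ has the required property.

{\it Rescaling.} Put $x_0=(z_0,\dots,z_0,\eps_0)$ and $\pi_0=I_X(x_0)$. Introduce coordinates $y=(\tilde x,v,\tilde\pi)$ by $x=x_0+\rho\tilde x$, $\pi=\pi_0+\rho\tilde\pi$, and write $\tilde\xi=(\tilde x,v)$. Let $\tilde V_{\rho,a}$ be $V_a$ in these coordinates, and let $\tilde{\mathcal C}=\lim_\rho\lim_a N^*\tilde V_{\rho,a}$. As $\rho\to0$, the map $g_X/\rho$ tends in $C^1$, on compact sets, to the linear map $g_0=\tilde\pi-DI_X(x_0)\tilde x$. We claim that
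\begin{equation}\label{nonchar}
(y,\beta\circ g_0)\notin\tilde{\mathcal C}\qquad\text{for all }y\in E,\ \beta\in\mathcal P^*\setminus\{0\}.
\end{equation}
By the generic condition, the covector $\beta\circ dg_X$ at $(x_0,v,\pi_0)$ is not in $\mathcal C$. By (L2), some neighborhood of it misses $N^*V_a$ on a cusp. Up to a positive factor, the change of coordinates multiplies the $v$-component of a covector by $\rho$, and this component of $\beta\circ g_0$ is zero. So a fixed neighborhood of $(y,\beta\circ g_0)$ misses $N^*\tilde V_{\rho,a}$ for small $\rho$ and $a$ in that cusp. Now (L1) gives (\ref{nonchar}).

{\it Choice of the box.} By Lemma \ref{iso}, $\tilde{\mathcal C}$ lies in finitely many bundles $N^*\tilde S$. Stratify the sets $\tilde S\cap\ker g_0$. Choose numbers $c_i^\pm\in\pm(1,2)$ such that, for each terminal system and each choice of signs, $c_J$ is a regular value of $\tilde\xi_J$ on all these strata. Put $L=(g_0,\tilde\xi_J)$ and $c=(0,c_J)$.

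Suppose that $L(y)=c$ and $(y,\beta\circ g_0+\beta'\circ\tilde\xi_J)\in\tilde{\mathcal C}$. Then $\beta'\circ\tilde\xi_J$ is conormal to one of the strata, so $\beta'=0$. Hence $\beta=0$ by (\ref{nonchar}). Let $\mathcal B\subset E$ be a closed ball containing $\{|\tilde\xi_i|\le2\text{ for all }i,\ |g_0|\le1\}$, and let $\mathcal B'$ be its closed $1$-neighborhood. By compactness and (L2), there is $\kappa\in(0,1)$ such that, for $(\rho,a)$ in a cusp,
\begin{equation}\label{graph}
|Le|\ge\kappa|e|\quad\text{for }e\in T_y\tilde V_{\rho,a},\quad y\in\mathcal B',\quad |L(y)-c|\le\kappa .
\end{equation}

{\it Linearization.} By (\ref{graph}) and path lifting, each point of $\tilde V_{\rho,a}\cap\mathcal B$ with $|L-c|<\kappa/2$ lies on a section of $L|\tilde V_{\rho,a}$ over the ball of radius $\kappa/2$ about $c$. This section is $\kappa^{-1}$-Lipschitz and lies in $\mathcal B'$. Distinct sections are disjoint, and each contains a nondegenerate solution of $F=a$, $L=c$. By Bezout's theorem there are at most $\prod\deg F_i$ of them.

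If $\|L'-L\|_{C^1(\mathcal B')}<\kappa/4$, then $L'$ is injective on each section. So for $|c'-c|<\kappa/4$ the equation $L'=c'$ has at most $\prod\deg F_i$ solutions in $\tilde V_{\rho,a}\cap\mathcal B$.

Fix a small $\rho$, and then take $Y$ so close to $X_{\eps_0}$ in $C^r$ that this applies to $L'=(g_{X'}/\rho,\tilde\xi_J)$ for all terminal systems. Lemma \ref{rolle}, with short intervals around $c_i^\pm$ in the rescaled coordinates, proves the theorem. Here $U$ has radius $\rho$, and $M=(2m+1)^m\max\prod\deg F_i$. \qed

\subsection{Adding Pfaffian equations}\label{pfaff}

We recall the Khovanskii reduction \cite{Kh}, \cite[\S3]{K}. Let $\Omega$ be a bounded open set, given by polynomial inequalities $h_i>0$, in a linear subspace of the $(z_1,\dots,z_p,u)$-space. Suppose that all $z_i$ lie in $U$ on $\Omega$. A {\it separating solution} of $\omega_1=\dots=\omega_l=0$ is the last term of a chain $\Omega=\Sigma_0\supset\dots\supset\Sigma_l$ such that $\Sigma_i$ is a closed hypersurface in $\Sigma_{i-1}$ bounding a region, and the $1$-form $\omega_i$ vanishes on $T\Sigma_i$ and has constant nonzero sign on outward vectors.

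Suppose the coefficients of the $\omega_i$ and the components of a map $F$ are jet polynomials. Then {\it the number of nondegenerate solutions of $F=c$ on $\Sigma_l$ is at most $2^lM$}, where $M$ is the bound of Theorem \ref{bez} for a complexity depending only on the number and the degrees of the data. Each step of the reduction trades the last Pfaffian equation either for an equation $\prod h_i=\mathrm{const}$, or for an equation whose left-hand side is the determinant of $\omega_1,\dots,\omega_l,dF$. Both functions are again jet polynomials.

\section{Deformations with marked closed orbits}\label{deform}

From now on $b=b(k)$ is the number given by Theorem G for $q=k+1$.

\subsection{First variations}

Perturb a field $Y$ in the direction $|Y|^2Z$. If $\xi$ is the first variation of an orbit, then $\zeta=Y\wedge\xi$ satisfies
\begin{equation}\label{var}
\dot\zeta=(\dv Y)\,\zeta+|Y|^2\,Y\wedge Z ,
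\end{equation}
and $\zeta/|Y|$ is the normal velocity of the orbit. For an orbit arc $\al$, $t_0\le t\le t_1$, put
$$
\ell_\al(Z)=\int_{t_0}^{t_1}|Y|^2\,(Y\wedge Z)\,\exp\Big(-\int_{t_0}^t\dv Y\Big)\,dt .
$$
If $\zeta(t_0)=0$, then $\zeta(t_1)=0$ exactly when $\ell_\al(Z)=0$.

A {\it marking} of $Y$ consists of at most $2b$ distinct closed orbits in $K_3$, each with at least one and at most $n+3$ chosen points, called {\it pins}. Put
$$
\sigma=\dv Y-2\langle Y,DY\cdot Y\rangle/|Y|^2 .
$$
Cut each marked orbit $\G$ at its pins, and at a smallest set of points between which $\sigma$ does not change sign. We shall see that this set is finite.

On a transversal at a pin of $\G$, with coordinate $y$, the first variation of the displacement at $y$ is a nonzero smooth multiple of $\ell_{\al_y}(Z)$, where $\al_y$ is one turn of the orbit of $y$. Let $\ell'_\G(Z)$ be the derivative of this first variation with respect to $y$ at the pin. Let $\mathcal L$ be the span of the functionals $\ell'_\G$ and $\ell_\al$, where $\al$ runs over the pieces of the marked orbits.

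\begin{Prop}\label{moments}
There are $r=r(k)$ and an open dense set of families $X$ with the following property. There exist a $C^r$-neighborhood $\mathcal N$ of $\{X_\eps:\eps\in\Lambda\}$, smooth fields $e_1,\dots,e_D$ and a constant $C$ such that, for every smooth $Y\in\mathcal N$:

a) every closed orbit in $K_3$ has length at most $C$, and can be cut into at most $C$ closed arcs on each of which one component of $Y$ does not vanish;

b) for every marking, every $\ell\in\mathcal L$ and every $Z\in C^r$,
\begin{equation}\label{est}
|\ell(Z)|\le C\,\|Z\|_r\max_i|\ell(e_i)| .
\end{equation}
\end{Prop}

The numbers $C$ and $D$ depend on the family. The essential point is that $r$ does not.

\begin{proof}
We first work near one point $(z_0,\eps_0)$, in a disk $U$ given by Theorem \ref{bez}. The numbers $M_1,M_2,M_3$ below depend only on $k$.

{\it One orbit.} For a closed orbit $\G$, the set $\G\cap U$ is a separating solution of $Y_1dy-Y_2dx=0$. By \S\ref{pfaff}, a cubic equation in $z,Y,DY$ has at most $M_1$ nondegenerate solutions on it. Applying this to lines and to $Y_1^2=\mathrm{const}\cdot|Y|^2$, we get a) from Crofton's formula and a finite cover. The same bound applies to transversal intersections with circles, to nondegenerate critical points of linear functions, and to sign changes of $\sigma$. In particular the number of cut points of a marking in a smaller concentric disk is bounded in terms of $k$.

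{\it Sign changes.} Let $h=\rho^2-|z-z_0|^2$, with $\rho$ small, and let $\psi=e^{-1/h}$ where $h>0$ and $\psi=0$ elsewhere. Fix $\ell\in\mathcal L$ and a coordinate vector $e$. Consider the distribution $\varphi\mapsto\ell(\psi\varphi e)$. It is the limit of the measures $\mathfrak m$ obtained by replacing each $\ell'_\G$ with a difference quotient.

Choose a linear function $x$ and complete it to orthonormal coordinates $(x,y)$. For almost all $\rho$ and $x$, the circle $h=0$ is transversal to the marked orbits, and the critical points of $x$ on them are nondegenerate. The same then holds for the arcs $\al_y$ close to these orbits. So $\mathfrak m$ is carried by at most $M_2$ graphs $y=y_i(x)$ in the disk $h>0$, with $Y_1\ne0$ in their interiors.

The projections of their endpoints cut the $x$-axis into intervals. On each interval the projection of $\mathfrak m$ has density
\begin{equation}\label{density}
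\sum_i c_i\,w_i(x)\,\frac{|Y|^2\,(Y\wedge e)}{Y_1}\big(x,y_i(x)\big),
\end{equation}
where $w_i$ is $\psi\exp(-\int\dv Y\,dt)$ along the $i$-th graph. The functions $y_i,w_i$ satisfy
$$
Y_1\,dy_i=Y_2\,dx,\qquad h^2Y_1\,dw_i=w_i\,\big(dh(Y)-h^2\dv Y\big)\,dx,
$$
with coefficients evaluated at $(x,y_i)$. Their joint graph is a separating solution, since $Y_1$ and $h$ do not vanish on it. Clear the denominators in (\ref{density}) and apply \S\ref{pfaff} to a small regular value. This uses Theorem \ref{bez} for a second complexity, determined by $M_2$, and may require smaller $U$ and $\rho$. We find that the projection of $\mathfrak m$ changes sign at points $x_1,\dots,x_l$ with $l\le M_3$.

{\it Moments.} The following argument is the observation of \cite[Lemma 3.7]{G}. Put $q=\prod(x-x_i)$. The product of $q$ with the projected measure has constant sign. Newton's interpolation formula gives $f=f_0+qf_1$, where $\deg f_0<l$, and $f_1$ and the coefficients of $f_0$ are bounded by a constant times $\|f\|_{C^{M_3}}$. Hence $|\mathfrak m(f(x))|$ is at most a constant times $\|f\|_{C^{M_3}}\max_{i\le M_3}|\mathfrak m(x^i)|$. Take exponentials for $f$ and pass to the limit. By continuity in $\rho$ and in the direction, for all $\omega\in\R^2$,
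$$
|\ell(\psi\,e^{\sqrt{-1}\langle\omega,z\rangle}e)|\le C'(1+|\omega|)^{M_3}\max_{|\beta|\le M_3}|\ell(\psi z^\beta e)| .
$$
Fourier inversion bounds $|\ell(\psi\varphi e)|$ by a constant times $\|\varphi\|_{M_3+4}$ times the same maximum.

Finally, cover $K_3$ by finitely many disks $\{\psi_j>0\}$, and write $Z=\sum_j\psi_j\cdot Z/\sum_i\psi_i$ near $K_3$. This proves (\ref{est}) near $X_{\eps_0}$, with the fields $\psi_jz^\beta e$ as the $e_i$. We take $r$ at least $M_3+4$ and at least as large as required by the two uses of Theorem \ref{bez}. A finite cover of $\Lambda$ completes the proof. The property is clearly open.
\end{proof}

\subsection{The deformation lemma}

Fix a family as in Proposition \ref{moments}. A {\it nest} is a finite set of distinct nested closed orbits with no zeros between them. The next definition involves a small constant $\theta$ and a large constant $C_0$, which are fixed in Lemma \ref{move}.

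\begin{Def}
Let $0<\eta\le\theta$. An $\eta$-deformation over $Y$ is a smooth family of smooth fields on $K$,
$$
Y_{\tau,c}=Y+|Y|^2A(\tau,c),\qquad \tau\in[0,1],\quad c\in\R^D,\quad |c|<2C_0\eta,
$$
where $A$ is a $C^1$ map into $C^r$ such that
$$
\|A\|_r\le\theta,\qquad\|\partial_\tau A\|_r\le\eta,\qquad\|\partial_{c_i}A-e_i\|_r\le\theta .
$$
\end{Def}

\begin{Lm}\label{move}
There are $\theta$, $C_0$ and a neighborhood $\mathcal N'\subset\mathcal N$ of $\{X_\eps\}$ with the following property. Consider an $\eta$-deformation over $Y\in\mathcal N'$. Let $|c_0|\le C_0\eta\tau_0$, and let $Y_{\tau_0,c_0}$ have a nest of at most $2b$ orbits in $K_2$, with at most $n$ pins on each. Then there are a path $c(\tau)$, $\tau_0\le\tau\le1$, starting at $c_0$, and an isotopy $h_\tau$ of this nest onto nests of $Y_{\tau,c(\tau)}$ such that the pins are fixed, neutral orbits stay neutral, and
\begin{equation}\label{slow}
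|c'|<C_0\eta,\qquad|\partial_\tau h_\tau|<C_0\eta\,|Y\circ h_\tau|<1 .
\end{equation}
\end{Lm}

\begin{proof}
We take $\mathcal N'$ bounded in $C^r$ and $\theta$ small. Then $Y_{\tau,c}\in\mathcal N$ and $|Y_{\tau,c}-Y|\le|Y|/2$. So the zeros do not move, and the orthogonal trajectories of $Y$ are transversal to all $Y_{\tau,c}$. Since
$$
|Y_{\tau,c}|^2=|Y|^2\,(1+2\langle Y,A\rangle+|Y|^2|A|^2),
$$
we have $\partial_\tau Y_{\tau,c}=|Y_{\tau,c}|^2Z_0$ and $\partial_{c_i}Y_{\tau,c}=|Y_{\tau,c}|^2Z_i$, where $\|Z_0\|_r=O(\eta)$ and $\|Z_i-e_i\|_r=O(\theta)$. Thus (\ref{est}) holds for $Y_{\tau,c}$, with $Z_i$ and $2C$ in place of $e_i$ and $C$.

{\it Additional pins.} Give every orbit at least one pin. For two consecutive orbits of the nest, follow an orthogonal trajectory from the first into the annulus between them. If it reaches the second, pin both of its ends. If not, the Poincar\'e-Bendixson theorem gives a closed transversal separating the two orbits. In either case the pins of the two orbits cannot all lie on one closed orbit of any $Y_{\tau,c}$.

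{\it The constraints.} Let $\mathcal M$ be the set of $(\tau,c)$ for which the pins of each orbit again lie on one closed orbit, these orbits form a nest in the interior of $K_3$, and those that were neutral are neutral. Locally $\mathcal M$ is given by one equation for each arc between consecutive pins and one equation for each neutral orbit. The first variations of these equations belong to $\mathcal L$. They are independent as functionals of $Z$, as one sees by taking $Z$ supported near an interior point of an arc, or vanishing on the orbit. By (\ref{est}) they remain independent on the span of $Z_1,\dots,Z_D$. Hence $\mathcal M$ is a manifold.

{\it A tangent vector.} By (\ref{est}) and the Hahn-Banach theorem, at each point of $\mathcal M$ there is $c'=O(\eta)$ such that $Z=Z_0+\sum c_i'Z_i$ is annihilated by $\mathcal L$. The vector $(1,c')$ is tangent to $\mathcal M$, and the corresponding solution $\zeta$ of (\ref{var}) vanishes at all cut points. In the next formula $Y$ stands for $Y_{\tau,c}$, and $u=|Y|^{-2}\exp\int\dv Y$. For a cut point $t_0$,
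$$
\frac{\zeta(t)}{|Y|^2}=\int_{t_0}^t\frac{u(t)}{u(s)}\,(Y\wedge Z)\,ds .
$$
Since $\dot u=\sigma u$, the function $u$ is monotone on each piece. Integrate from the end where it is larger. The right-hand side is then at most $\|Z\|_0$ times the length of the orbit. So the normal velocity is $O(\eta)|Y|$.

Thus for a suitable $C_0$, independent of small $\theta$, each point of $\mathcal M$ has a tangent vector $(1,c')$ satisfying (\ref{slow}), with $h_\tau$ the normal motion of the orbits. These conditions on the vector are open and convex. A partition of unity gives a smooth vector field on $\mathcal M$ satisfying them.

{\it Continuation.} Along its integral curve, $|Y\circ h_\tau|$ changes by a bounded factor, by (\ref{slow}) and Gronwall's inequality. So the orbits stay in a compact subset of the interior of $K_3$ without zeros. At a limit time they converge to closed orbits through the pins, and neutrality is preserved. The limits are distinct because of the additional pins. Hence the limit point lies in $\mathcal M$, and the curve extends to $\tau=1$.
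\end{proof}

\section{Neutral orbits}\label{neutral}

\subsection{Division by the field}

For $|\al|=r+3$ the function $v^\al/|v|^2$ on $\R^2$ is of class $C^r$, and its derivatives of order $j$ are $O(|v|^{r+1-j})$. So an element of the $(r+3)$-rd power of the ideal $(Y)=(Y_1,Y_2)$ is $|Y|^2$ times a $C^r$ function.

\begin{Lm}\label{divide}
Let a smooth field $X$ have at most $l$ zeros in $K$, each of multiplicity at most $\mu$, and let $\dt>0$. If $Y$ is close enough to $X$ and a field $f$ is close enough to $0$, both in $C^\infty$, then
$$
f=Q+|Y|^2A\ \text{ on }K,\qquad \|Q\|_r+\|A\|_r<\dt,
$$
where $Q$ is a polynomial of degree at most $l(r+3)\mu$.
\end{Lm}

\begin{proof}
Suppose this fails along $Y_\nu\to X$, $f_\nu\to0$. Extend the fields to a neighborhood of $K$ by a continuous linear operator. A rapidly converging subsequence lies on smooth curves $Y_t$ and $f_t=tg_t$, with $Y_0=X$.

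At each zero of $X$ consider the germs of functions of $(z,t)$ modulo $(Y_t)^{r+3}$. By the Malgrange preparation theorem \cite{M}, they form a finitely generated module over the germs of functions of $t$. Polynomials of the stated degree interpolate jets of order $(r+3)\mu-1$ at $l$ points. So they span the direct sum of these modules modulo $t$, and by Nakayama's lemma they generate it.

A partition of unity now gives $g_t=Q_t+\sum_{|\al|=r+3}Y_t^\al h_{\al,t}$ on $K$ for small $t$, with $Q_t$ and $h_{\al,t}$ smooth. Multiplying by $t$, we get a contradiction.
\end{proof}

\subsection{Absence of $b$ neutral orbits}

\begin{Prop}\label{avoid}
For an open dense set of families $X$ there are $\eta_1>0$ and a $C^\infty$-neighborhood $\mathcal V$ of $\{X_\eps:\eps\in\Lambda\}$ such that no smooth field $Y+|Y|^2A$, with $Y\in\mathcal V$ and $\|A\|_r\le\eta_1$, has a nest of $b$ neutral orbits in $K_2$.
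\end{Prop}

\begin{proof}
Openness is clear. For density, start with a family $X^0$ satisfying (G1) and Proposition \ref{moments}. Choose polynomial fields $q_i$ with $\|q_i-e_i\|_r\le\theta/2$.

{\it Polynomial weights.} Let $Y$ be close to $X^0_\eps$. Apply Lemma \ref{divide} to the difference between $Y$ and a fixed close polynomial approximation of $X^0_\eps$. We get a polynomial field of the form $Y-|Y|^2A$ with $\|A\|_r$ small. Let $W_Y$ be its squared length. By compactness of $\Lambda$, there are a $C^\infty$-neighborhood $\mathcal V_0\subset\mathcal N'$ of $\{X^0_\eps\}$ and numbers $d_0,l$ such that every $Y\in\mathcal V_0$ has at most $l$ zeros in $K$, each of multiplicity at most $\mu$, and
$$
\deg(W_Yq_i)\le d_0,\qquad\big\|W_Y|Y|^{-2}q_i-e_i\big\|_r\le\theta .
$$

{\it Choice of the family.} Approximate $X^0$ by a family $X$ of polynomial fields lying in $\mathcal V_0$. Regard them as elements of $\R^{N_d}$, for a large $d\ge\max(d_0,l(r+3)\mu)$. Take $L\ge C$ and a large $j$. Let $\hat S$ be the compact set of all vertical translates, by at most $R+4$, of fields in the closure $\bar S$ of $S_{d,L,b,j}$.

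The set of $Q\in\R^{N_d}$ such that $X_\eps+Q\in\hat S$ for some $\eps\in\Lambda$ is a Lipschitz image of the product of $\bar S$ and a $(k+1)$-dimensional cube. By Theorem G it has Lebesgue measure zero. After adding a small $Q$ we may therefore assume that $X_\eps\notin\hat S$ for all $\eps\in\Lambda$.

{\it Verification.} Suppose the assertion fails for this $X$. Then fields $Y_\nu+|Y_\nu|^2A_\nu$, with $Y_\nu\to X_{\eps_0}$ in $C^\infty$ and $\|A_\nu\|_r\to0$, have nests of $b$ neutral orbits. Lemma \ref{divide}, applied to $Y_\nu-X_{\eps_0}$, gives polynomials
$$
P_\nu=Y_\nu-|Y_\nu|^2A'_\nu\longrightarrow X_{\eps_0}\ \text{ in }\R^{N_d},\qquad\|A'_\nu\|_r\to0 .
$$
The family
$$
(1-\tau)(Y_\nu+|Y_\nu|^2A_\nu)+\tau P_\nu+W_{Y_\nu}\sum c_iq_i
$$
is an $\eta_\nu$-deformation over $Y_\nu$, with $\eta_\nu\to0$. Lemma \ref{move} yields polynomial fields $P'_\nu\to X_{\eps_0}$ in $\R^{N_d}$, each with a nest of $b$ neutral orbits in $K_3$.

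Some horizontal line crosses all orbits of the nest transversally. Take one crossing on each orbit as its pin. As in the proof of Lemma \ref{move}, estimate (\ref{est}) shows that the $2b$ functions $\Delta_i,\Delta'_i$ at these points have independent differentials, already in the directions $W_{Y_\nu}q_i$. Together with Proposition \ref{moments} a), this gives $P'_\nu\in\hat S$. Hence $X_{\eps_0}\in\hat S$, a contradiction.
\end{proof}

\subsection{Survival of limit cycles}

\begin{Prop}\label{survive}
Let $X$ satisfy Propositions \ref{moments} and \ref{avoid}. Consider an $\eta$-deformation over $X_\eps$ with $\|A\|_r\le\eta_1$. Let $Y_{0,0}$ have a nest of $N\ge2b$ limit cycles in $K_1$, with at most $n$ pins on each. Then for some $|c|\le C_0\eta$ the field $Y_{1,c}$ has a nest of at least $\lfloor N/b\rfloor$ hyperbolic orbits. Its innermost and outermost orbits are obtained from two of the given cycles by an isotopy that fixes their pins and satisfies {\rm(\ref{slow})}.
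\end{Prop}

\begin{proof}
Choose $b$ disjoint closed annuli bounded by given cycles, each containing at least $\lfloor N/b\rfloor$ of them. Mark their boundaries. Whenever one of the annuli contains a neutral orbit, discard that annulus, and mark one neutral orbit in it instead of its two boundaries. The marked orbits always form a nest of at most $2b$ orbits.

When no remaining annulus contains a neutral orbit, move the marked nest by Lemma \ref{move}. Stop at the first moment when a remaining annulus contains a neutral orbit, or at $\tau=1$ if this never happens. A first moment exists because the annuli are compact and contain no zeros. Then repeat the procedure.

Each stop before $\tau=1$ discards an annulus. By Proposition \ref{avoid}, we cannot discard all $b$ of them. So we reach $\tau=1$ with an annulus that has never contained a neutral orbit. Its closed orbits are hyperbolic at all times. By the implicit function theorem and compactness, their number is constant.
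\end{proof}

\section{Chains of polynomial passages}\label{chain}

For a polynomial field $P$, write $T_P(y)=y'$ if the orbit of $(0,y)$ enters the strip $0<x<1$ transversally and first leaves it, transversally, at $(1,y')$. This defines a map on an open subset of $\R$. We show that a composition of such maps can be imitated by a single polynomial field. For compositions of power maps, a different realization is given in \cite{LQS}.

\begin{Lm}\label{glue}
For all $l,d$ there is $d'$ such that, for any fields $P_1,\dots,P_l$ of degree $\le d$, the map $T_{P_l}\circ\dots\circ T_{P_1}$ has at most $H(d')$ hyperbolic fixed points.
\end{Lm}

\begin{proof}
Take $N$ hyperbolic fixed points. We work on the cylinder with coordinates $\phi\bmod2\pi$ and $y$, with fields that are polynomial in $\cos\phi,\sin\phi,y$.

Fix $0<\phi_0<\dots<\phi_l<\pi$. Let $x_j(\phi)$ be the affine function of $\cos\phi$ that increases from $0$ to $1$ on $[\phi_{j-1},\phi_j]$. The field $V_j=(P_{j,1},\,x_j'P_{j,2})$, evaluated at $(x_j(\phi),y)$, realizes $T_{P_j}$ over this interval. Put $V_{l+1}=\partial_\phi$, to be used over $[\phi_l,\phi_0+2\pi]$.

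{\it Separation in height.} Put
$$
V(\phi,y)=\sum_{j=1}^{l+1}V_j(\phi,y-jT)\prod_{i\ne j}\Big(\frac{y/T-i}{j-i}\Big)^{d+1}.
$$
As $T\to\infty$, $V(\phi,jT+y)\to V_j$ in $C^1$ on compact sets. Fix $T$ so large that the composition of the passages of $V$, the $j$-th one read in the coordinate $y-jT$, still has $N$ hyperbolic fixed points, and all the arcs involved lie in $y>0$.

{\it Jumps between heights.} Put $g=\prod_{j=0}^l(1-\cos(\phi-\phi_j))$. Near $\phi_j$ we have $g\sim a_js^2$, where $s=\phi-\phi_j$ and $a_j>0$. Choose a trigonometric polynomial $w$ of degree $\le l$ such that $\pi w(\phi_j)/\sqrt{a_j}$ equals $T$ for $j\ge1$ and $-lT$ for $j=0$. For small $\lb>0$ consider the field
$$
g^2V+\lb\big((g+\lb^2)\,\partial_\phi+\lb w\,\partial_y\big).
$$
We follow its orbits through three zones.

For $|s|\le\lb^{3/4}$ we have $g^2=o(\lb(g+\lb^2))$. So for bounded $y$,
$$
\frac{dy}{d\phi}=\frac{\lb w}{g+\lb^2}\,(1+o(1))+o(1).
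$$
The change of $y$ across this zone tends to $\pi w(\phi_j)/\sqrt{a_j}$.

For $\lb^{3/4}\le|s|\le s_0$, the orbit is near an end of one of our arcs, where the $\phi$-component of $V$ is positive. There $dy/d\phi=O(1+\lb/s^2)$, so $y$ changes by $O(s_0+\lb^{1/4})$.

Elsewhere the field, divided by $g^2$, tends to $V$.

Let $\lb\to0$, and then $s_0\to0$. We see that on small intervals around the $N$ fixed points the return map converges uniformly to the composition above. It is analytic, and its displacement changes sign on each interval. So the field has $N$ limit cycles in $y>0$.

Pull it back to the plane by $z\mapsto(2\arg z,|z|^2)$, and multiply by a power of $|z|^2$. The result is a polynomial field with $N$ limit cycles, whose degree is bounded in terms of $l$ and $d$.
\end{proof}

\section{Proof of the Main Theorem}\label{final}

Let $X$ satisfy (G1), (G2) and Propositions \ref{moments} and \ref{avoid}. Suppose that $N$ limit cycles of $X_\nu=X_{\eps_\nu}$, $\eps_\nu\to\eps_0$, converge to the same set $\gm\subset K_0$ containing a zero. We pass to subsequences without comment.

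By Lemma \ref{limit}, $\gm$ has at most $n$ arcs, at most $n+1$ vertices and at most $n+1$ complementary components. The field $X_\nu$ has at most $\mu$ zeros near each vertex. For large $\nu$, none of our cycles separates two of its other zeros lying in one complementary component. Cycles that surround the same set of zeros form a nest. So we have a nest of
$$
N_0\ge 2^{-(\mu+1)(n+1)}N
$$
cycles. We may assume that $N_0\ge2b^2$.

\subsection{Polynomial fields at the vertices}

By the Malgrange preparation theorem, near each vertex and near $\eps_0$,
$$
X_\eps=P_\eps+R_\eps,\qquad R_\eps=\sum_{|\al|=r+3}X_\eps^\al\,h_\al(z,\eps),
$$
where $P_\eps$ is a polynomial of degree less than $(r+3)\mu$, and all the data are smooth in $\eps$. Choose smooth fields $\tilde e_i$, with $\|\tilde e_i-e_i\|_r\le\theta/2$, that coincide near each vertex with the Taylor polynomial of $e_i$ of degree $r$.

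Let $\chi$ be a rescaled cutoff function, equal to $1$ within distance $\rho$ of the vertices and to $0$ beyond distance $2\rho$. For large $\nu$ we have $|X_\nu|=O(\rho)$ on its support. Hence $\|\chi R_{\eps_\nu}|X_\nu|^{-2}\|_r=O(\rho)$. Put $W_\nu=|X_\nu-\chi R_{\eps_\nu}|^2$. For small $\rho$ the family
\begin{equation}\label{first}
X_\nu-\tau\chi R_{\eps_\nu}+W_\nu\sum c_i\tilde e_i
\end{equation}
is an $O(\rho)$-deformation over $X_\nu$, with $\|A\|_r=O(\rho)$. Fix $\rho$ so small that all the required inequalities, including $\|A\|_r\le\eta_1$, hold with a margin. At $\tau=1$ and for every $c$, the field (\ref{first}) is a polynomial of degree at most
$$
d_1=2(r+3)\mu+r
$$
in fixed neighborhoods of the vertices.

Choose a point $z_j$ on each arc of $\gm$, and pin each cycle at points tending to the $z_j$. By Proposition \ref{survive}, the field $Y_\nu$ given by (\ref{first}) at $\tau=1$ and some $c=c_\nu$ has a nest of at least $\lfloor N_0/b\rfloor$ hyperbolic orbits. We may assume that $c_\nu$ converges, so that $Y_\nu\to Y$ in $C^\infty$. The field $Y$ has the same zeros as $X_{\eps_0}$.

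{\it All orbits of this nest converge to one set $\gm'$, with the same vertices as $\gm$ and at most $n$ arcs.} To see this, consider the innermost or the outermost orbit. It has the form $h(\G_\nu)$, where $\G_\nu\to\gm$. By (\ref{slow}), the map $h$ changes $|X_\nu|$ by a bounded factor and moves points by $O(|X_\nu|)$. So the zeros in the limit of $h(\G_\nu)$ are exactly the vertices of $\gm$.

Suppose $h(p_\nu)$ tends to a nonsingular point. Then $p_\nu$ tends to a point on some arc of $\gm$. It is joined to the pin near the corresponding $z_j$ by a piece of $\G_\nu$ that stays away from the zeros. The image of this piece also stays away from the zeros, and has bounded length. So the limit point lies on the $Y$-orbit of $z_j$.

The limit is invariant and contains all $z_j$. It is therefore the union of the vertices and the $Y$-orbits of the $z_j$, and is the same for the two extreme orbits. Lemma \ref{limit} b) gives the assertion for the orbits between them.

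If $\gm'$ has no arcs, then $\lfloor N_0/b\rfloor\le H(d_1)$, and we are done. So assume that it has arcs.

\subsection{Polynomial maps along the arcs}

Choose $\rho_1$ so small that the closed disks of radius $2\rho_1$ about the vertices are disjoint, lie in the neighborhoods where the fields are polynomial, and contain no entire arc of $\gm'$. By Sard's lemma, we may assume that the circles of radius $\rho_1$ are transversal to the arcs.

The {\it exit} of an arc is its first point on these circles, and its {\it entrance} is its last. Use short segments of the tangent lines at these points as transversals, with affine coordinates vanishing on $\gm'$.

Fix an arc. For small $c$ and large $\nu$, the field $Y_\nu+W_\nu\sum c_i\tilde e_i$ has a Poincar\'e map $f=f_{\nu,c}$ from the exit transversal to the entrance transversal. It is defined on a fixed interval, and all its derivatives in $(y,c)$ are bounded uniformly in $\nu$. Let $\hat f$ be its Taylor polynomial of degree $r+1$ at $y=0$.

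Choose $\dt_\nu\to0$ such that our nest crosses the exit transversals in $|y|<\dt_\nu$. With a cutoff function $\chi_1$ equal to $1$ on $[-1,1]$, put
$$
v(y)=\chi_1(y/\dt_\nu)\,\big(f^{-1}\circ\hat f(y)-y\big).
$$
Then $v$ and $\partial_cv$ are $O(\dt_\nu)$ in $C^{r+1}$.

Use flow coordinates $(t,y)$ issuing from the exit transversal. Take a function $\beta(t)$ that rises from $0$ to $1$ on a short time interval during which the arc is outside the disks of radius $2\rho_1$. Over this interval, replace the field $\partial_t$ by its image under
$$
(t,y)\mapsto(t,\,y+\tau\beta(t)v(y)).
$$
The change of the field, and its first derivatives in $\tau$ and $c$, are $O(\dt_\nu)$ in $C^r$. At $\tau=1$ the Poincar\'e map equals $\hat f$ for $|y|<\dt_\nu$.

Doing this for all arcs, we obtain an $O(\dt_\nu)$-deformation over $X_\nu$ that starts at $Y_\nu$. Pin the cycles on the exit transversals and apply Proposition \ref{survive}. We get fields $Y'_\nu\to Y$ in $C^r$ with at least $\lfloor N_0/b^2\rfloor$ hyperbolic orbits. These orbits converge to $\gm'$, by (\ref{slow}) and Lemma \ref{limit} b). They cross the exit transversals between two pins, where the Poincar\'e maps are polynomials of degree $\le r+1$. In the disks, $Y'_\nu$ is a polynomial of degree $\le d_1$.

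\subsection{Conclusion}

For large $\nu$ each of these orbits runs once along every arc from its exit to its entrance. It then passes through a disk to the exit of another arc, or of the same one. At least a fraction $1/n!$ of the orbits take the arcs in the same cyclic order. We keep only these.

Consider one passage through a disk. Except near its two ends it lies in the open disk of radius $\rho_1$, and at its ends it is transversal to the tangent lines. Let $l_1,l_2$ be affine functions that vanish on the entrance and exit lines respectively and are positive in the disk. Let $l_3$ vanish on the chord joining the two points of tangency. The projective map
$$
z\mapsto\big(l_1/(l_1+l_2),\ l_3/(l_1+l_2)\big)
$$
takes the passage to a crossing of the strip $0<x<1$. Up to a positive factor, it takes the field to a polynomial field of degree $\le d_1+1$. Choose the sign of $l_3$ so that orientation is preserved.

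In these coordinates the map along each arc is a rational function $F$ of degree $\le r+1$, with $F'>0$ on a fixed interval about $0$. Both $F(0)$ and the points under consideration tend to $0$. The level curves of $(1-x)F(y)+xy$ join $(0,y)$ to $(1,F(y))$ for small $y$. Clearing the denominator of the corresponding Hamiltonian field, we get $F=T_P$ near these points, with $\deg P$ bounded in terms of $r$.

The return map is thus a composition of at most $2n$ maps $T_P$, whose degrees are bounded in terms of $k$. By Lemma \ref{glue}, for some $d(k)\ge d_1$,
$$
N\le 2^{(\mu+1)(n+1)}\,b^2\,\big(n!\,H(d(k))+2\big).
$$
By \S\ref{notation} this proves (\ref{main}), and Theorem O gives $B(k)<\infty$. \qed

\begin{proof}[Proof of Corollary \ref{total}]
Along a subsequence, each cycle counted by the total cyclicity converges to a subset of $\gm$. By Lemma \ref{limit} this subset is a vertex or the closure of a union of arcs, and the cycles order these arcs cyclically. So it is a polycycle. There are at most $2^a+a$ such subsets, and each receives at most $B(k)$ cycles. The second assertion is Lemma \ref{limit} c).
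\end{proof}

\section{Polycycles with many arcs}

The mechanism of this example is that of the ``lips'' of Kotova and Stanzo \cite{KS}, moved into an elliptic sector; compare \cite{ZR}.

\begin{proof}[Proof of Proposition \ref{petals}]
In the complex coordinate $w=-1/z$ the field $\dot z=z^2$ becomes $\dot w=1$. Add a small field $V$ supported in $|\operatorname{Re}w|<1$, $1<\operatorname{Im}w<2$. Choose it so that, for the induced map $F$ of $\operatorname{Im}w$ across this rectangle, $F(a)-a$ has alternating signs at points $a_0<\dots<a_N$ of $(1,2)$. Add all real polynomial fields of degree $\le3$, which form a $20$-dimensional space, and extend this family from $|z|\le3$ to the sphere.

By the inverse function theorem, every nearby family contains a curve of fields
$$
z^2+\eps+V+R_\eps,\qquad |R_\eps|\le\eta|z|^4,
$$
for small real $\eps$, with $\eta$ as small as we please. For $\eps>0$ substitute $z=-\sqrt\eps\cot(\sqrt\eps\,w)$. On the cylinder $|\operatorname{Re}w|\le\pi/(2\sqrt\eps)$, $1/2\le\operatorname{Im}w\le3$, the field becomes
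$$
\dot w=1+V_\eps+O(\eta|w|^{-2}),\qquad V_\eps\to V .
$$
So the return map differs from $F$ by $O(\eta)+o(1)$ as $\eps\to0$, and has a fixed point in each interval $(a_{i-1},a_i)$. In a generic family closed orbits have finite multiplicity, so these fixed points give limit cycles.

Along a sequence $\eps\to0$ they converge to the closures of $N$ distinct orbits, each tending to $z=0$ in both directions. The union of these closures is the required polycycle.
\end{proof}

\end{document}
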